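# Duality and complete reducibility for log abelian varieties over a general base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dual of any log abelian variety over any fs log scheme is a log abelian variety, as expected by Kajiwara, Kato and Nakayama. We deduce the dual short exact sequence for isogenies over an arbitrary base. Over a connected locally noetherian base, we prove the Poincaré complete reducibility theorem and the semi-simplicity of the endomorphism algebra for polarisable log abelian varieties. No polarisation has to be assumed if the base is a log point or is log regular.

*2020 Mathematics Subject Classification:* Primary 14A21; Secondary 14K05, 14D06.

*Keywords and Phrases:* log abelian varieties, duality, isogenies, Poincaré complete reducibility theorem.

## 1 Introduction

Kajiwara, Kato and Nakayama introduced log abelian varieties in [KKN2] as degenerations of abelian varieties which remain group objects. One expects the basic theorems on abelian schemes to hold for them. Over a log point, Zhao [Zh] proved the dual short exact sequence for isogenies. Assuming a polarisation over the base, he also proved the Poincaré complete reducibility theorem and the semi-simplicity of the endomorphism algebra. Isogeny classes over finite log points were later studied in [ZZ].

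These works rest on log 1-motives, which describe only the case of constant degeneration. Over a general base, the first difficulty is the dual itself. It was recently proved in [KKN26, Thm. 3.10] that the dual of an étale locally polarisable log abelian variety is a log abelian variety, by writing it as the quotient by the kernel of a polarisation. The authors expect the result to hold in general, and point out that polarisability is essential to their proof.

In section 2, we prove that **the dual is always a log abelian variety**, see Theorem 2.1. We construct its semi-abelian part by Artin approximation. The main point is separatedness: an extension which splits generically has to split everywhere. We obtain this from a functional equation for the Fourier coefficients of a generic splitting, see Lemma 2.4. The construction is modelled on Artin's treatment of the Picard functor, and on Raynaud's proof that abelian algebraic spaces are schemes [FC, I.1.9]. The use of Fourier expansions is borrowed from [FC, Ch. II]. We also answer the question of [Zh, Rem. 3.3] by observing that a log abelian variety over a log point always has a polarisation, see Proposition 2.1.

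In section 3, we extend the main results of [Zh] to general bases. We prove biduality in Corollary 3.1 and the dual short exact sequence for isogenies in Theorem 3.1, both over any base. We construct quotients by log abelian subvarieties in Theorem 3.2. Theorem 3.3 gives complete reducibility and semi-simplicity over a connected locally noetherian base, provided that there is a polarisation, or that the base is a log point, or that it is log regular. Example 3.1 shows that both conclusions can fail when none of these conditions holds.

## 2 The dual of a log abelian variety

All log schemes are fs. Sheaves are taken on the classical étale site of $(\mathrm{fs}/S)$, unless the Kummer log flat (kfl) topology is mentioned. Schemes over $S$, including geometric points, carry the induced log structure. We put $\overline{\mathbb G}=\mathbb G_{m,\log}/\mathbb G_m$ and $\overline M=M/\mathcal O^\times$. We write both additively, and $a\le b$ means $b-a\in\overline M$.

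*Finite type* means of finite type over $\mathbb Z$. A functor is *locally of finite presentation* if it turns filtered limits of affine log schemes with strict transition maps into colimits. Étale locally, every log scheme is such a limit of log schemes of finite type.

A *complete base* is a log scheme $\operatorname{Spec}R$, where $(R,\mathfrak m)$ is a complete noetherian local ring with separably closed residue field. We then put $R_k=R/\mathfrak m^{k+1}$, and the index $k$ denotes base change to $R_k$. An *Artin point* is a morphism from the spectrum of a strictly local Artin ring.

### 2.1 Preliminaries

Let $\langle\,,\rangle:X\times Y\to\overline{\mathbb G}$ be a pairing of lattices. A homomorphism $\varphi:X\to\overline{\mathbb G}$ is *bounded* if, at every geometric point and for every $x$, there are $y,y'$ with $\langle x,y\rangle\le\varphi(x)\le\langle x,y'\rangle$. Let $Q=\mathcal Hom(X,\overline{\mathbb G})^{(Y)}$ be the sheaf of bounded homomorphisms. Define $Q^*=\mathcal Hom(Y,\overline{\mathbb G})^{(X)}$ symmetrically, and let $\overline Y\subset Q$ and $\overline X\subset Q^*$ be the images of $Y$ and $X$.

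By [KKN2, Def. 4.1], a log abelian variety over $S$ is an abelian sheaf $A$ with the following properties.

- **(A1)** Every geometric fibre is $G_{\log}^{(Y)}/Y$ for a polarisable log 1-motive $[Y\to G_{\log}]$.
- **(A2)** Étale locally there are a semi-abelian scheme $G$, an admissible pairing and an exact sequence $0\to G\to A\to Q/\overline Y\to0$.
- **(A3)** The diagonal, or equivalently the zero section, is represented by finite morphisms.

The objects $G,\overline X,\overline Y,Q$ and $\tilde A:=A\times_{Q/\overline Y}Q$ are functorial in $A$ [KKN2, Thm. 7.6, §9]. The sheaf $\overline X$ is the character sheaf of $G$ in the sense of [FC, I.2.10], as recalled in [KKN22, §1.4]. We have $A=\tilde A/\overline Y$.

We use the following known results. None of them needs a polarisation over $S$.

**(K1)** [KKN2, Thms. 3.4, 4.6, 7.3, 7.4, Lem. 6.1.1] If $\overline X$ is locally constant, then $A$ has constant degeneration. This holds over Artin points, and over the strata of a noetherian base on which $\overline M$ is locally constant. In this case $G$ is an extension of an abelian scheme $B$ by a torus, $\tilde A=G^{(Y)}_{\log}$, and homomorphisms are those of log 1-motives. If $[X\to G^*_{\log}]$ is the dual log 1-motive, then
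$$\mathcal Ext(A,\mathbb G_m)=G^*,\qquad \mathcal Ext(A,\mathbb G_{m,\log})=G^*_{\log}/X,\qquad \mathcal Hom(\tilde A,\overline{\mathbb G})=X .$$
Here the subgroup $\mathcal Hom(Y,\mathbb G_{m,\log})$ of $G^*_{\log}$ gives the push-outs of the extension $\tilde A$ of $A$ by $Y$. For a commutative group scheme $H$ we have $\mathcal Hom(Q,H)=0$, and $\tilde A\to B$ induces isomorphisms on $\mathcal Hom(-,H)$ and $\mathcal Ext(-,H)$.

**(K2)** [KKN4, Prop. 9.2 (2)] A weak log abelian variety over a limit as above comes from a finite level. ("Weak" means that in (A1) polarisability is replaced by admissibility and non-degeneracy.)

**(K3)** [KKN26, Props. 1.1, 3.3–3.5], based on [KKN5, Props. 2.1, 12.8]. The sheaf $A$ is a kfl sheaf, and $\mathcal Hom(A,\mathbb G_{m,\log})=0$. The functor $E:U\mapsto\operatorname{Ext}(A_U,\mathbb G_{m,\log})$ is the $\mathcal Ext$ sheaf for both the étale and the kfl topology. It is locally of finite presentation.

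**(K4)** [KKN5, Prop. 11.1], [KKN6, Thm. 1.2 and its proof, Prop. 1.3]. Over a complete base, the sheaf $A$ is covered by a disjoint union of proper algebraic spaces with fs log structures. For $H=\mathbb G_m,\mathbb G_{m,\log}$ or $\overline{\mathbb G}$, the map $\operatorname{Ext}(A,H)\to\varprojlim\operatorname{Ext}(A_k,H)$ is injective. Its image consists of the systems whose underlying torsors come from a torsor on $A$.

As in [KKN26, 3.1], the *dual* $A^*$ is the subsheaf of $E$ of sections which lie in $G^{*(X)}_{\log}/X$ at every geometric point. Its formation commutes with base change. A *polarisation* is a homomorphism $A\to A^*$ which induces a polarisation of log 1-motives on each geometric fibre.

**Proposition 2.1.** *A log abelian variety over a log point has a polarisation.*

*Proof.* Homomorphisms of lattices and of semi-abelian varieties do not change under extension of separably closed fields. Hence neither do homomorphisms of log 1-motives. So there is a polarisation $\lambda$ over a finite Galois extension, and the sum of its conjugates descends to the base.

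It remains to see that the four conditions of [KKN2, Def. 2.8] are stable under sums. This is clear for the condition on the abelian part, for the compatibility of the toric and lattice parts, and for $\langle\lambda y,y\rangle>0$ $(y\neq0)$. The last of these implies that $Y\to X$ is injective, hence of finite cokernel. ∎

**Lemma 2.1.** *Étale locally on $S$, $A$ is pulled back from a log abelian variety over a base of finite type.*

*Proof.* Write $S=\varprojlim S_i$. By (K2), $A$ comes from a weak log abelian variety over some $S_i$. Let $\Pi\subset S_i$ be the set of points with polarisable geometric fibre. It contains the image of $S$, by the first step of the preceding proof. A polarisation at a geometric point above $s$ spreads out to a scheme of finite type dominating $\overline{\{s\}}$. So $\Pi$ is a union of locally closed subsets. By [EGA, IV 8.3.4], it contains the image of some $S_j$. ∎

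Near a geometric point $s$ we always take $X=\overline X_s$, $Y=\overline Y_s$ and a chart $P=\overline M_s\to M_S$. We write $\alpha:P\to\mathcal O_S$ for the structure map, and $T=\mathcal Hom(X,\mathbb G_m)$.

Fix a polarisation $\lambda$ at $s$. For $x\in X$, choose $y_x$ such that $\lambda y_x$ is a positive multiple of $x$, and put $a_x=\langle x,y_x\rangle\in P$. Then $a_x\ne0$ if $x\neq 0$. The Cauchy–Schwarz inequality, applied for each of finitely many generators of $\operatorname{Hom}(P,\mathbb N)$, gives
$$ma_x\pm\langle x,y\rangle\in P\quad\text{for each } y\in Y\text{ and } m\gg0. \tag{2.1}$$
Thus $\varphi$ is bounded if and only if, pointwise, each $\varphi(x)$ lies between two multiples of $a_x$. In particular, boundedness is unaffected by passing to sublattices of finite index or to non-zero multiples of $\varphi$.

For a finite subset $\Delta\subset Y$ containing $0$, put
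$$P_\Delta=\{(p,x)\in P^{\mathrm{gp}}\times X\mid p+\langle x,y\rangle\in P\text{ for all }y\in\Delta\},\qquad V_\Delta=S\times_{\mathbb Z[P]}\operatorname{Spec}\mathbb Z[P_\Delta].$$
Let $Q_\Delta$ be the sheaf of $\varphi:X\to\overline{\mathbb G}$ with $p+\varphi(x)\ge0$ for all $(p,x)\in P_\Delta$. It contains the image of $\Delta$. The following is a variant of [KKN2, 7.7].

**Lemma 2.2.** *The log scheme $V_\Delta$ is log smooth over $S$ and is a $T$-torsor over $Q_\Delta$. The sheaf $Q$ is the filtered union of the $Q_\Delta$.*

*Proof.* By (2.1), $(ma_x,\pm x)\in P_\Delta$ for large $m$. So $P_\Delta^{\mathrm{gp}}=P^{\mathrm{gp}}\times X$ and $Q_\Delta\subset Q$. It follows that $V_\Delta$ is log smooth and represents the inverse image of $Q_\Delta$ in $T_{\log}$.

Let $\varphi$ be a section of $Q$ and $u$ a geometric point. Let $\nu$ run through a finite set of generators of $\operatorname{Hom}(\overline M_u,\mathbb N)$. Then $\nu\varphi$ kills every $x$ with $\nu\langle x,Y\rangle=0$, so $\nu\varphi=\nu\langle-,y_\nu\rangle$ for some $y_\nu\in Y_{\mathbb Q}$. If the convex hull of $\Delta$ contains the $y_\nu$, then $\varphi\in Q_\Delta$ near $u$. ∎

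### 2.2 The type of an extension

For $\xi\in E(U)$, let $\bar\xi$ be its image in $\operatorname{Ext}(A_U,\overline{\mathbb G})$. For $\psi:\overline Y\to\overline{\mathbb G}$, let $\theta(\psi)$ be the push-out of $0\to\overline Y\to\tilde A\to A\to0$ along $\psi$. Note that sections of $Q^*$ factor through $\overline Y$.

In the case of constant degeneration, (K1) shows that locally $\bar\xi=\theta(\psi)$ for some $\psi$, which is unique modulo $X$. We say that $\xi$ has *type* $\psi$. The type is bounded exactly when $\xi\in A^*$, and it is zero exactly when $\xi\in G^*$. In general, $\xi$ has a type at each geometric point.

**Lemma 2.3.** *Let $U$ be noetherian, $\xi\in E(U)$ and $\psi\in Q^*(U)$. Suppose that $\xi$ has type $\psi$ at $u$.*

1. *If $U$ is a complete base with closed point $u$, then $\bar\xi=\theta(\psi)$.*
2. *In general, $\xi$ has type $\psi$ at all points of a neighbourhood of $u$.*

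*Proof.* The equality in (1) holds over each $R_k$ by (K1), hence over $R$ by (K4). For (2), the set of points where $\xi$ has type $\psi$ is open in each stratum, so it is constructible. By (1), applied to the completed strict local ring, it contains all generisations of $u$. ∎

Suppose that $S$ is of finite type. A homomorphism which is bounded at a point extends to a bounded one on an étale neighbourhood. Hence Lemma 2.3 and (K3) show that $A^*$ is locally of finite presentation, and that the types define a homomorphism
$$\operatorname{type}:A^*\to Q^*/\overline X .$$
For a section $\psi$ of $Q^*$, let $\mathcal F_\psi$ be the fibre over the class of $\psi$. It is also locally of finite presentation. Put $\mathcal F=\mathcal F_0$. Over a complete base, $\mathcal F(R)=\operatorname{Ext}(A_R,\mathbb G_m)$ by Lemma 2.3 (1). Here we use $\mathcal Hom(A,\overline{\mathbb G})=0$, which can be checked at geometric points, where it follows from (K1).

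**Proposition 2.2.** *Over a complete base, $\mathcal F_\psi(R)=\varprojlim\mathcal F_\psi(R_k)$ for every $\psi\in Q^*(R)$, and this set is non-empty.*

*Proof.* By (K1), $\mathcal F_\psi$ is a torsor under the smooth group $G^*_k$ over $R_k$. So the limit is non-empty. Injectivity is contained in (K4).

Let $(\xi_k)$ be an element of the limit. The isomorphisms $\xi_{k+1}|_{R_k}\cong\xi_k$ and $\bar\xi_k\cong\theta(\psi)_k$ are unique, hence compatible. Take the cover of (K4). By (A3), all terms of its Čech nerve are disjoint unions of proper spaces. On each of these, the liftings of $\theta(\psi)$ to a $\mathbb G_{m,\log}$-torsor form a $\mathbb G_m$-gerbe.

The $\xi_k$ give formal sections of these gerbes, together with a descent datum. By Proposition A.1, both algebraise. We obtain a $\mathbb G_{m,\log}$-torsor on $A$ inducing the $\xi_k$. By (K4), the system comes from $E(R)$, and by Lemma 2.3 it comes from $\mathcal F_\psi(R)$. ∎

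### 2.3 The Fourier expansion of a splitting

Let $\operatorname{Spec}R$ be a complete base and $d\in R$ a non-zero-divisor. Let $L$ be an extension of $\tilde A$ by $\mathbb G_m$, and $\sigma$ a splitting of $L$ over $R[1/d]$. We also regard $L$ as a line bundle. For $y\in Y\subset\tilde A(R)$, choose a basis $e_y$ of the fibre $L_y$ and write
$$\sigma(y)=c_ye_y,\qquad c_y\in R[1/d]^\times .$$

By (K1), $L_k$ is canonically the pullback of an extension $N_k$ of $B_k$ by $\mathbb G_m$. Therefore $T$ acts on $H^0(G_k,L_k)$. The part of weight $x$ is $H^0(B_k,N_k\otimes\mathcal O_x)$, where $\mathcal O_x$ is the line bundle of functions of weight $x$. Put
$$H_x=\varprojlim H^0(B_k,N_k\otimes\mathcal O_x).$$
Since the formal scheme $(B_k)_k$ is proper and flat, $H_x$ is a finite $R$-module on which $d$ is injective.

A section $t\in H^0(G,L)$ has components $t_x\in H_x$, and $t(0)=\sum_xt_x(0)$ $\mathfrak m$-adically. Applying this to $t=d^a\sigma$ for $a\gg0$, we get *Fourier coefficients* $\sigma_x\in H_x[1/d]$. They are not all zero, because $\sigma(0)=1$.

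Let $v_y\in T_{\log}(R)$ be the lift of $\langle-,y\rangle$ given by the chart. Over $R_k$ we have $y=g_y+v_y$, with $g_y\in G(R_k)$ compatible as $k$ varies. The points $y$ and $g_y$ have the same image in $B_k$. Hence
$$(\tau_yh)(g)=h(g+g_y)\otimes e_y^{-1}$$
defines an $R$-linear automorphism $\tau_y$ of $H_x$.

**Lemma 2.4.** *If $\langle x,y\rangle\in P$, then $c_y\,\sigma_x=\alpha(\langle x,y\rangle)\,\tau_y(\sigma_x)$.*

*Proof.* Let $\Delta=\{0,y\}$, and let $D\subset\tilde A$ be the inverse image of $Q_\Delta$. It contains $G$ and $G+y$. The sheaf $D\times_{Q_\Delta}V_\Delta$ is a $G$-torsor over $V_\Delta$, so it is a noetherian algebraic space with log structure. It is also a $T$-torsor over $D$. Therefore $H^0(D,L)$ commutes with inverting $d$, and some $d^a\sigma$ extends to $t\in H^0(D,L)$.

Over $R_k$ we have $D_k=G_k\times^TV_{\Delta,k}$. Locally on $B_k$ we can thus write
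$$t(g+v)=\sum_{(p,x')\in P_\Delta}t_{p,x'}(g)\,[p,x'](v),$$
where $[p,x']$ is the monomial function on $V_\Delta$ and $t_{p,x'}$ has weight $x'$. We have
$$[p,x](0)=\alpha(p),\qquad [p,x](v_y)=\alpha(p)\,\alpha(\langle x,y\rangle).$$
So the weight $x$ part of $g\mapsto t(g+y)$ is $\alpha(\langle x,y\rangle)\,t_x(g+g_y)$. On the other hand, $\sigma(g+y)=c_y\,\sigma(g)\otimes e_y$, as $\sigma$ is a homomorphism. Comparing the parts of weight $x$ gives the formula. ∎

**Proposition 2.3.** *If $\xi\in\mathcal F(R)$ vanishes over $R[1/d]$, then $\xi=0$.*

*Proof.* Let $L$ be the pullback of $\xi$ to $\tilde A$, and $\sigma$ the pullback of the splitting. Take the canonical bases $e_y$, so that $c_y=1$.

For $x\ne0$, Lemma 2.4 gives $\sigma_x=\alpha(a_x)\tau_{y_x}(\sigma_x)$ with $\alpha(a_x)\in\mathfrak m$. The endomorphism $1-\alpha(a_x)\tau_{y_x}$ of $H_x$ is invertible by Nakayama's lemma. Hence $\sigma_x=0$. It follows that $t_0=d^a\sigma_0\in H_0$ satisfies $t_0(0)=d^a$.

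Let $J_k\subset R_k$ define the zero locus of $N_k\in B_k^*(R_k)$. These ideals come from an ideal $J\subset R$. We claim that $J_k$ kills $H^0(B_k,N_k)$. There is a finite module $C$ with $H^0(B_k,N_k\otimes-)=\operatorname{Hom}(C,-)$ [EGA, III 7.7.6]. On the closed fibre, $N_0$ is either trivial or has no sections, so $C=R_k/J'$ for an ideal $J'$. If $C\ne0$, a trivialisation of $N_0$ lifts to $R_k/J'$. Thus $J_k\subset J'$ in all cases, which proves the claim.

We get $d^aJ=0$, so $J=0$. The $N_k$ therefore have unique splittings $\nu_k$, and $\sigma_0=(\nu_k)_k$. Lemma 2.4 with $x=0$ now says that $\nu_k(y)=e_y$ for all $y$. So $\nu_k$ descends to a splitting of $\xi_k$, and $\xi=0$ by (K4). ∎

We need a version for extensions of arbitrary bounded type. Let $R$ be a complete discrete valuation ring with uniformiser $\pi$ and algebraically closed residue field. Give its generic point $\eta$ the standard log structure, with generator $q\mapsto0$. Let $M_j$ be the log structure on $\operatorname{Spec}R$ with chart $\mathbb N^2$ generated by $\pi$ and $q\pi^{-j}$. The increasing union of the $M_j$ is the direct image of the log structure of $\eta$. It defines the lexicographic total order on $\overline M^{\mathrm{gp}}=\mathbb Z^2$.

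**Proposition 2.4.** *Let $A$ be defined over $(R,M_j)$, and let $\xi\in A^*(R,M_j)$ vanish at $\eta$. Then $\xi=0$ after increasing $j$.*

*Proof.* Let $\mathcal E$ be the pullback of $\xi$ to $\tilde A$, and $\iota:\overline Y\to\mathcal E$ the canonical lifting. By Lemma 2.3 (1), there is a homomorphism $\rho:\mathcal E\to\overline{\mathbb G}$ extending the projection of $\mathbb G_{m,\log}$.

The splitting of $\xi_\eta$ gives a splitting $\sigma$ of $\mathcal E_\eta$ with $\sigma(y)=\iota(y)$. By (K1), $\rho\sigma$ is induced by an element of $X$. Subtracting this element from $\rho$, we may assume that $\rho\sigma=0$. Then $\sigma$ is a splitting of $L:=\ker\rho$ over $R[1/\pi]$. Since $M_j^{\mathrm{gp}}(R)\to M^{\mathrm{gp}}(\eta)$ is bijective, $\iota(y)=c_ye_y$ holds over $R$. Thus $\rho\iota(y)$ is the class of $c_y$.

Choose $x$ with $\sigma_x\ne0$. Increasing $j$ does not change the Fourier coefficients. So we may assume that $Y$ has a basis whose members $y$ satisfy $\langle x,y\rangle\in P$. The module $H_x$ is free and $\tau_y$ is an automorphism of it. By Lemma 2.4, $\alpha(\langle x,y\rangle)$ is therefore non-zero and has the same valuation as $c_y$. Hence $\langle x,y\rangle=\rho\iota(y)$.

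Now $\rho-x$ kills $\iota(\overline Y)$, so it splits $\bar\xi$. Thus $\xi\in\mathcal F(R)$, and Proposition 2.3 applies. ∎

### 2.4 The semi-abelian part of the dual

In this subsection $S$ is of finite type, and $g$ is the dimension of $A$.

**Lemma 2.5.** *Let $U$ be a scheme over $S$ and $\xi\in\mathcal F(U)$. The zero locus of $\xi$ is represented by a closed subscheme of $U$.*

*Proof.* We first show that, for any noetherian $U=\operatorname{Spec}C$, there is an ideal $J$ such that $\xi$ vanishes at an Artin point exactly when that point factors through $V(J)$. Such an ideal is unique. By noetherian induction, assume that it exists for all proper quotients of $C$.

Choose a non-nilpotent $d$ such that $A$ has constant degeneration over $C[1/d]$. There $\mathcal F$ is a semi-abelian scheme, so the zero locus is closed. Let $I\subset C$ define its schematic closure. Let $J_n\ni d^n$ be the ideal given by induction for $C/d^n$. These ideals come from an ideal $\hat J$ of the $d$-adic completion $\hat C$.

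The element $d$ is a non-zero-divisor on the completed strict local rings of $C/I$. By Proposition 2.3, $\xi$ vanishes on them. Hence $J_n\subset I+(d^n)$, and $\hat J\subset I\hat C$.

On the other hand, by (K4), $\xi$ vanishes on the completed strict local ring $R$ of $\hat C/\hat J$ at any maximal ideal. So $IR[1/d]=0$. It follows that $I\hat C/\hat J$ is killed by a power of $d$. Therefore $I\hat C\cap(\hat J+d^m\hat C)=\hat J$ for large $m$. The ideal $J=I\cap J_m$ satisfies $J\hat C=\hat J$ and $J[1/d]=I[1/d]$. Since $d$ is invertible or nilpotent at each Artin point, $J$ has the required property.

To finish, we may restrict to schemes of finite type. We must show that a section which vanishes at all Artin points is zero. By (K4), it vanishes on the completion of the strict local ring $\mathcal O$ at any closed point. So it vanishes on a finitely generated $\mathcal O$-subalgebra. This subalgebra has a retraction to $\mathcal O$ by Artin approximation [Ar]. Hence the section vanishes on an étale neighbourhood of the point. ∎

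**Proposition 2.5.** *The sheaf $\mathcal F$ is represented by a smooth separated group algebraic space of finite type with semi-abelian fibres, endowed with the log structure induced from $S$.*

*Proof.* We first restrict $\mathcal F$ to schemes over $S$. Its diagonal is a closed immersion by Lemma 2.5.

Let $s$ be an algebraic closure of a closed point, $R$ the completed strict local ring at $s$, and $e\in\mathcal F(s)$. The formal completion of $(G^*_k)_k$ at $e$ is $\operatorname{Spf}R[[z_1,\dots,z_g]]$. By Proposition 2.2, it gives a section of $\mathcal F$ over $R[[z_1,\dots,z_g]]$. Artin approximation yields an étale neighbourhood $(W,w)$ of the origin above $s$ in $\mathbb A^g_S$, and a map $W\to\mathcal F$ which agrees with this section to first order. In particular $W_s\to G^*_s$ is étale at $w$.

The projection $W\times_{\mathcal F}W\to W$ is then unramified at $(w,w)$. After shrinking $W$, it is unramified along the diagonal. Over any Artin point of $S$, the map $W\to\mathcal F$ is now an unramified map between smooth schemes of relative dimension $g$, so it is étale. By the local criterion of flatness, $W\times_{\mathcal F}U\to U$ is étale for every $U\to\mathcal F$ with $U$ of finite type.

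As $s$ and $e$ vary, the images of these maps contain all closed points of $U$, so they cover $U$. Hence $\mathcal F$ is a smooth separated algebraic space. Its fibres are semi-abelian by (K1). It is quasi-compact, because the sum map $W_0\times_SW_0\to\mathcal F$ is surjective for any open neighbourhood $W_0$ of the zero section.

Now let $U\to S$ be a possibly non-strict morphism, with $U$ of finite type. The pullback of the space just constructed maps to the space constructed in the same way from $A_U$. This map is an isomorphism on fibres by (K1), hence an isomorphism. Every object of $(\mathrm{fs}/S)$ is locally strict over such a $U$, so the proposition follows. ∎

**Proposition 2.6.** *Étale locally on $S$, the space $\mathcal F$ is a semi-abelian scheme.*

*Proof.* Let $S'$ be the normalisation of $S_{\mathrm{red}}$, which is finite over $S$. By Proposition 2.1, there is an isogeny $\phi:\mathcal F\to G$ over the generic points of $S'$. We extend it over $S'$.

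Over a discrete valuation ring, $\mathcal F$ is a scheme [An, Thm. 4.B]. Homomorphisms of semi-abelian schemes over a normal noetherian base extend from the generic points [FC, I.2.7]. Thus $\phi$ is defined over an open $U\subset S'$ whose complement has codimension at least two.

Let $\mathcal O$ be a strict local ring of $S'$, and $C$ the strict local ring of $\mathcal F_{S'}$ at the origin above its closed point. The completion of $C$ along the zero section is $\mathcal O[[z_1,\dots,z_g]]$, which is faithfully flat over $C$. Let $c$ be a function on an affine neighbourhood of the zero section of $G_{\mathcal O}$. Then $\phi^*c\in\operatorname{Frac}C$ has a Taylor expansion with coefficients regular over $U$. They lie in $\mathcal O$ by normality. Faithful flatness gives $\phi^*c\in C$.

So $\phi$ is defined on a neighbourhood $W_0$ of the zero section. Its composite with the smooth surjection $W_0\times_{S'}W_0\to\mathcal F_{S'}$ is the morphism $\phi+\phi$. By descent, $\phi$ is defined everywhere, and by density it is a homomorphism.

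Locally, choose an invertible prime $\ell$ which does not divide the generic degrees of $\phi$. The kernel of $\phi$ on $\mathcal F[\ell]$ is separated, étale and generically trivial, hence trivial. A positive-dimensional subgroup of a semi-abelian variety has $\ell$-torsion, so $\phi$ is quasi-finite. Being separated, it is quasi-affine.

A smooth group scheme with connected fibres over a normal base is locally quasi-projective [Ra, V.3.10, V.3.14]. Over an étale neighbourhood of a point of $S$, the scheme $S'$ splits into pieces which each have one point above it. After shrinking, $G_{S'}$ and hence $\mathcal F_{S'}$ are therefore quasi-projective over an affine base. Finally, the property that every finite set of points lies in an affine open descends along finite surjections of separated noetherian algebraic spaces [Ko, Cor. 48]. So $\mathcal F$ is a scheme. ∎

### 2.5 The duality theorem

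**Theorem 2.1.** *Let $A$ be a log abelian variety over an arbitrary fs log scheme $S$. Then $A^*$ is a log abelian variety over $S$. Its pairing is the transpose of the pairing of $A$.*

*Proof.* By Lemma 2.1, we may assume that $S$ is of finite type. Condition (A1) holds by definition.

By Proposition 2.2 and Artin approximation, $\mathcal F_\psi$ has sections étale locally, for any section $\psi$ of $Q^*$ over a log scheme of finite type. Every section of $Q^*$ locally comes from such a log scheme. So the sequence
$$0\to\mathcal F\to A^*\to Q^*/\overline X\to0$$
is exact, and (A2) follows from Proposition 2.6.

We are left with (A3). Let $\xi\in A^*(U)$ and let $Z\subset U$ be its zero locus. We may assume that $U$ is of finite type and that the type of $\xi$ lifts to $\psi\in Q^*(U)$. We may also assume that $\psi$ and the pairing take values in the group of a chart.

For $x\in X$, the condition $\psi=\langle x,-\rangle$ is represented by an affine $U$-log scheme $U_x$ of finite type. It is obtained by adjoining $\pm(\psi(y)-\langle x,y\rangle)$ to the chart, for $y$ in a basis, and saturating. The intersection $U_x\cap U_{x'}$ is the open subset of $U_x$ where $x=x'$ in $\overline X$. So the $U_x$ glue to a log scheme representing the condition $\operatorname{type}(\xi)=0$. By Proposition 2.5, $Z$ is a closed subscheme of it. Over each stratum of $U$, the sheaf $A^*$ is a log abelian variety, so $Z$ is finite over that stratum. Hence $Z\to U$ is of finite type with finite fibres.

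It remains to check the valuative criterion of properness. We may use rings $R$ as in Proposition 2.4. Consider compatible scheme morphisms $\eta\to Z$ and $\operatorname{Spec}R\to U$. After enlarging $R$, the first underlies a morphism from the standard log point. For any fs log scheme $W$, a scheme morphism $\operatorname{Spec}R\to W$ with a log enhancement at $\eta$ extends uniquely to a log morphism from $(R,M_j)$ for large $j$. Indeed, $\bigcup M_j$ is the direct image log structure and charts are finitely generated.

Take $W=U$. By Proposition 2.4, the resulting morphism factors through $Z$ for large $j$. This gives existence. Taking $W=Z$ gives uniqueness, because $Z\to U$ is a monomorphism of log schemes. So $Z\to U$ is proper, hence finite. ∎

## 3 Isogeny and complete reducibility

With the dual available, we can study homomorphisms over a general base. In this section, quotients and exact sequences of log abelian varieties are understood in the kfl topology.

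### 3.1 Isogeny

Let $(\mathrm{fin}/S)_r$ be the category of representable abelian sheaves which become classical finite flat group schemes over a kfl cover of $S$. As in [Zh], an *isogeny* is a kfl-surjective homomorphism with kernel in $(\mathrm{fin}/S)_r$.

Over a geometric point, the following are equivalent for $f:A\to A'$ by [Zh, Prop. 3.3]:

- $f$ is an isogeny;
- $\ker f\in(\mathrm{fin}/S)_r$ and $\dim A=\dim A'$;
- $G\to G'$ is an isogeny and $Y\to Y'$ is injective with finite cokernel.

**Proposition 3.1.** *A homomorphism $f:A\to A'$ is an isogeny if and only if all its geometric fibres are isogenies.*

*Proof.* Necessity is clear. For the converse, we work near a geometric point. The map $G\to G'$ is faithfully flat by the fibrewise criterion. The maps $X'\to X$ and $Y\to Y'$ are injective, with cokernels killed by some $n$. By (2.1), $Q\to Q'$ is injective with cokernel killed by $n$. Sections of $Q'$ are divisible kfl locally, so $f$ is kfl-surjective.

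The kernel is represented by a finite log scheme, by (A3). After adjoining $n$-th roots to the chart, we have $\overline Y'\subset Q$. The inverse image of $\overline Y'/\overline Y$ in $A$ is then a $G$-torsor over a strict étale algebraic space. The map $f$ sends it flatly to $G'$, and $\ker f$ is the fibre over zero. So $\ker f$ has become strict, finite and flat. ∎

In particular, an injective homomorphism between log abelian varieties of the same dimension is an isomorphism.

**Corollary 3.1.** *The canonical homomorphism $A\to A^{**}$ is an isomorphism.*

*Proof.* This homomorphism is constructed in the proof of [KKN26, Prop. 4.1]. That proposition shows that it is an isomorphism in the polarisable case, hence on geometric fibres. By Theorem 2.1 and Proposition 3.1, it is an isogeny whose kernel has rank one. ∎

### 3.2 The dual short exact sequences

**Theorem 3.1.** *Let $f:A\to A'$ be an isogeny of log abelian varieties over an arbitrary fs log scheme, with kernel $F$. Then $f^*$ is an isogeny of log abelian varieties, and there is a canonical exact sequence*
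$$0\to F^*\to A'^*\xrightarrow{f^*}A^*\to0,$$
*where $F^*=\mathcal Hom(F,\mathbb G_m)$ is the Cartier dual.*

*Proof.* We identify the kernel as in [Zh, §3.2]. By (K3), the kernel of $\mathcal Ext(A',\mathbb G_{m,\log})\to\mathcal Ext(A,\mathbb G_{m,\log})$ is $\mathcal Hom(F,\mathbb G_{m,\log})$. This equals $F^*$, since $\overline{\mathbb G}$ is torsion-free. Its sections are locally torsion, so their types are bounded and they lie in $A'^*$.

By Theorem 2.1, $f^*$ is a homomorphism of log abelian varieties. Its geometric fibres are isogenies by [Zh, Thm. 3.1]. Now apply Proposition 3.1. ∎

A *log abelian subvariety* is a subsheaf of groups which is a log abelian variety. Over a log point, a polarisation restricts to a polarisation on any log abelian subvariety [Zh, Lems. 3.4, 3.6].

**Proposition 3.2.** *Let $S$ be locally noetherian and $i:A_1\hookrightarrow A$ a log abelian subvariety. Then $i^*:A^*\to A_1^*$ is kfl-surjective. Its kernel $K$ is a log abelian variety of dimension $\dim A-\dim A_1$.*

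*Proof.* Put $f=i^*$. In this proof, $G,X,Y,Q$ refer to $A^*$, and $G',X',Y',Q'$ refer to $A_1^*$. The sheaf $K$ inherits (A3) from $A^*$.

We first treat the case where $S$ is a geometric point. For a polarisation $\lambda$ of $A$, the map $f\lambda i$ is an isogeny. So there are $h:A_1^*\to A^*$ and $n>0$ with $fh=n$. By Theorem 3.1, $A^*[m]\to A_1^*[m]$ is Cartier dual to $A_1[m]\hookrightarrow A[m]$, hence surjective. It follows that $K$ is divisible as a kfl sheaf.

Let $K^0\subset K$ be the kernel of $f$ in the category of log abelian varieties [Zh, Prop. 3.5]. The map $n-hf$ factors through $K^0$, so $K=nK=K^0$. This proves (A1). It also shows that $K\times A_1^*\to A^*$ is an isogeny, which gives the dimension.

Moreover, $G\to G'$ is surjective. The tangent space at zero of its kernel lies in that of $K$, which is the Lie algebra of the semi-abelian part of $K$. Counting dimensions shows that $G\to G'$ is smooth, and that the neutral component of its kernel is the semi-abelian part of $K$.

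Now work near a geometric point $s$ of a general $S$. By the above, $G\to G'$ is smooth and surjective. Its kernel $H$ is smooth, and $H^0$ is a semi-abelian scheme. The étale algebraic space $\Phi=H/H^0$ is killed by some $m>0$.

Let $X_K,Y_K$ be the lattices of $K_s$. Then $X_K$ is the quotient of $X$ by the saturation of $X'$. Rationally, the pairing on $X\times Y$ is the orthogonal sum of those on $X_K\times Y_K$ and $X'\times Y'$. By (2.1), the kernel of $Q\to Q'$ is $Q_K:=\mathcal Hom(X_K,\overline{\mathbb G})^{(Y_K)}$, and its cokernel is killed by $n$. In particular $f$ is kfl-surjective.

The kernel $D$ of $\tilde f:\widetilde{A^*}\to\widetilde{A_1^*}$ is an extension of $Q_K$ by $H$. We extend $H\to\Phi$ to a homomorphism $\rho:D\to\Phi$. Given $a\in D$, choose kfl locally $b\in D$ with $a-mb\in H$, and let $\rho(a)$ be the class of $a-mb$. This is independent of $b$, because $Q_K$ is torsion-free and $m\Phi=0$. It descends, since strict étale algebraic spaces are kfl sheaves. Then $\tilde K:=\ker\rho$ is an extension of $Q_K$ by $H^0$ in the étale topology.

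The map $\tilde K\to K$ is surjective in the étale topology. Indeed, for a geometric point $t$ of $S$, the cover $\widetilde{K_t}$ of $K_t$ is kfl-divisible, so it maps into $\tilde K$. Hence a section of $K$ locally has a lift $a$ to $\widetilde{A^*}$ which lies in $\tilde K$ at a given geometric point. The conditions $\tilde f(a)=0$ in $\overline Y'$ and $\rho(a)=0$ in $\Phi$ are open, so they hold nearby.

We obtain an exact sequence of étale sheaves
$$0\to H^0\to K\to Q_K/\Lambda\to0,$$
where $\Lambda=\overline Y\cap\tilde K$ is an open subgroup of $\overline Y$. The lattice $\Lambda_s$ contains $Y_K$ with finite index, so the pairing on $X_K\times\Lambda_s$ is admissible. To get (A2), it remains to show that $\Lambda_s$ generates $\Lambda$ near $s$. Since $\Lambda$ is constructible, we may replace $S$ by its strict localisation at $s$.

Fix $r>0$ and adjoin $r$-th roots to the chart. Sending a section of $K[r]$ to $r$ times a lift in $\tilde K$ defines a map $K[r]\to\Lambda/r\Lambda$. It is surjective on geometric points, because the elements of $\Lambda$ have become divisible by $r$ in $Q_K$ and the fibres of $H^0$ are divisible.

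The log scheme $K[r]=\ker(A^*[r]\to A_1^*[r])$ is finite over the strictly local base. So it is a disjoint union of strictly local schemes, and on each of them this map is given by an element of $\Lambda_s/r\Lambda_s$. Thus $\Lambda_s\to\Lambda_t/r\Lambda_t$ is surjective for all $t$ and $r$. As $\Lambda_t$ is finitely generated, $\Lambda_s\to\Lambda_t$ is surjective. ∎

**Theorem 3.2.** *Let $S$ be locally noetherian and $A_1\subset A$ a log abelian subvariety. Then $A/A_1$ is a log abelian variety, and the sequence*
$$0\to(A/A_1)^*\to A^*\to A_1^*\to0$$
*is exact.*

*Proof.* Apply Proposition 3.2 to $K\subset A^*$ and use Corollary 3.1. We get a surjection $A\to K^*$ whose kernel is a log abelian variety of dimension $\dim A_1$. This kernel contains $A_1$, so it equals $A_1$. Hence $A/A_1=K^*$. By (K3), $(A/A_1)^*\to A^*$ is injective. Its image lies in $K$, and equals $K$ because the dimensions agree. ∎

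### 3.3 Homomorphisms

**Lemma 3.1.** *Let $S$ be connected and locally noetherian, and $s$ a geometric point. Then $\operatorname{Hom}(A,A')\to\operatorname{Hom}(A_s,A'_s)$ is injective. In particular, $\operatorname{Hom}(A,A')$ is free of rank at most $4\dim A\cdot\dim A'$.*

*Proof.* Let $f_s=0$, and let $f_{\mathrm c}:G\to G'$ be the induced map. If $f_{\mathrm c}$ vanishes on a fibre, then it vanishes on all infinitesimal neighbourhoods of that fibre, by the rigidity of tori and abelian schemes. So it vanishes near that fibre. As $G$ has connected fibres, it then vanishes over an open neighbourhood in $S$. The set of such fibres is also stable under specialisation, by flatness and separatedness. Hence $f_{\mathrm c}=0$.

By (K1), $f$ vanishes over every Artin point. Thus it is induced by a homomorphism $Q\to G'$ which vanishes at all Artin points of each $V_\Delta$. By Lemma 2.2, $f=0$. The last assertion follows from [Zh, Cor. 3.4]. ∎

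We recall some facts from [Ka]. A log regular $S$ is normal. Its log structure is trivial on a dense open subset $S^\circ$, and $M_S$ is the sheaf of functions invertible on $S^\circ$. Every face of $\overline M_s$ is the face of elements which become units at some generisation of $s$. Log regularity is preserved by completion and by log smooth morphisms.

**Proposition 3.3.** *Let $S$ be connected and log regular, with generic point $\eta$. Then $\operatorname{Hom}(A,A')=\operatorname{Hom}(A_\eta,A'_\eta)$.*

*Proof.* By Lemma 3.1, it suffices to extend a given $f_\eta$ near a geometric point $s$. By [FC, I.2.7], it extends to $f_{\mathrm c}:G\to G'$. This induces a map $\overline X'\to\overline X$.

Let $x'\in X'$ have image $x\in X$. At the generisation of $s$ given by the face generated by $a_{x'}$, the section $x'$ vanishes, and hence so does $x$. Thus $a_x\le ma_{x'}$ for some $m$. By (2.1), we get a homomorphism $Q\to Q'$.

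Let $Z$ be the extension of $Q$ by $G'$ which is the difference of the push-out of $\tilde A$ and the pullback of $\tilde A'$. We show that it splits. Its pullback $Z_\Delta$ to $V_\Delta$ is a $T$-equivariant $G'$-torsor. Since $Q_\eta=0$, this torsor has a canonical invariant section $z$ over $\eta$. The scheme $V_\Delta$ is log regular with dense generic fibre, so $z$ has at most one extension. Schematic closure commutes with flat base change. Therefore it suffices to extend $z$ over each completed strict local ring $R$ of $S$.

Over $R_k$, the map $G_{\log}\to G'_{\log}$ splits $Z$, and this splitting is unique by (K1). So we have a compatible system of sections of $[Z_\Delta/T]\to\mathcal V:=[V_\Delta/T]$ over the $\mathcal V_k$.

The coordinate ring of $V_\Delta$ is $X$-graded, and its homogeneous pieces are finite $R$-modules. Taking limits degree by degree and using Nakayama's lemma, we get $\operatorname{Coh}(\mathcal V)=\varprojlim\operatorname{Coh}(\mathcal V_k)$. By [HR, Thm. 1.1], morphisms from an excellent stack to a noetherian stack with affine stabilisers correspond to right exact tensor functors on coherent sheaves. Hence the formal section algebraises. The resulting invariant section is zero at the origin of $V_\Delta$, so it extends $z$.

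By density in the log regular schemes $V_\Delta$ and $V_\Delta\times_SV_\Delta$, these sections are compatible and additive. They split $Z$, and give a homomorphism $\tilde f:\tilde A\to\tilde A'$ extending $f_{\mathrm c}$.

Let $y\in Y$. The image of $\tilde f(y)$ in $A'(S)$ vanishes at $\eta$, hence over $S^\circ$, where $A'$ is an abelian scheme. Its zero locus is finite over $S$ by (A3). By normality, the section over $S^\circ$ extends to a section of the underlying schemes. By the description of $M_S$, this is a section of log schemes. So $\tilde f(y)$ maps to zero in $A'$, and $\tilde f$ descends to $A\to A'$. ∎

### 3.4 The Poincaré complete reducibility theorem

We write $\operatorname{End}^0(A)=\operatorname{End}(A)\otimes\mathbb Q$.

**Theorem 3.3** (Poincaré complete reducibility theorem)**.** *Let $A$ be a log abelian variety over a connected locally noetherian fs log scheme $S$. Assume one of the following:*

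- *(a) $A$ has a polarisation;*
- *(b) $S$ is a log point;*
- *(c) $S$ is log regular.*

*Then the following hold.*

1. *For every log abelian subvariety $i:A_1\hookrightarrow A$, there are a log abelian variety $A_2$ and a homomorphism $h:A_2\to A$ such that $(i,h):A_1\times A_2\to A$ is an isogeny.*
2. *$\operatorname{End}^0(A)$ is a finite-dimensional semisimple $\mathbb Q$-algebra.*

*Proof.* By Proposition 2.1, case (b) is contained in case (a).

We prove part (1). There are $r:A\to A_1$ and $n>0$ with $ri=n$. In case (c), this follows from the classical theorem for $A_\eta$ and Proposition 3.3. In case (a), let $\lambda$ be a polarisation. Then $\gamma=i^*\lambda i$ is an isogeny by Proposition 3.1. Its kernel is killed by its rank $n$, so $n=\delta\gamma$ for some $\delta$. We take $r=\delta i^*\lambda$.

Let $A_2=A/A_1$, which is a log abelian variety by Theorem 3.2, and let $p:A\to A_2$ be the projection. The map $n-ir$ kills $A_1$, so it equals $hp$ for some $h$. We have $ph=n$ and $rh=0$. Both composites of $(i,h)$ and $(r,p)$ are therefore multiplication by $n$. Hence $(i,h)$ is an isogeny on geometric fibres, and Proposition 3.1 applies.

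We prove part (2). The dimension is finite by Lemma 3.1. In case (c), the algebra is $\operatorname{End}^0(A_\eta)$, which is semisimple. In case (a), $f^\dagger=\lambda^{-1}f^*\lambda$ defines an anti-automorphism of $\operatorname{End}^0(A)$.

Suppose that $f\in\operatorname{End}(A)$ satisfies $f^\dagger f=0$. On a geometric fibre we have $\langle\lambda fy,fy\rangle=0$ for all $y$, so $f$ vanishes on $Y$. By non-degeneracy it vanishes on $X$, hence on the torus. It also vanishes on the abelian part, on which $\lambda$ is a polarisation. Since there is no non-zero homomorphism from an abelian variety to a torus, this fibre of $f$ is zero. By Lemma 3.1, $f=0$.

If the radical of $\operatorname{End}^0(A)$ were non-zero, its last non-zero power would be a $\dagger$-stable ideal of square zero. Each of its elements would satisfy $f^\dagger f=0$, a contradiction. ∎

**Remark 3.1.** Over a log point, Proposition 2.1 also removes the polarisation hypothesis from [Zh, Thm. 3.2, Cors. 3.1, 3.2]. In the setting of that paper, $A_2$ can thus be taken to be a log abelian subvariety, and every log abelian variety is isogenous to an essentially unique product of simple ones.

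Unlike Theorems 2.1 and 3.1, Theorem 3.3 does need a hypothesis. The following is the log version of a familiar example for abelian schemes.

**Example 3.1.** Let $S=\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^2)$, with chart $\mathbb N$ generated by $q\mapsto0$. Consider the log 1-motive
$$\mathbb Z^2\to\mathbb G_{m,\log}^2,\qquad(1,0)\mapsto(q,1),\quad(0,1)\mapsto(1+\varepsilon,q).$$
Its reduction gives the square of a log Tate curve, so it defines a log abelian variety $A$. The elements $q$ and $1+\varepsilon$ are multiplicatively independent. Hence an endomorphism acts by the same integer matrix on the lattice and on the torus, and the only further condition is that this matrix commutes with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Thus $\operatorname{End}^0(A)\cong\mathbb Q[\nu]/(\nu^2)$, which is not semisimple. It has no non-trivial idempotent, so the log Tate curve in the first coordinate has no complement up to isogeny.

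## A Appendix: Formal sections of gerbes

We used the following form of Grothendieck's existence theorem. For schemes it is known, see [BP]. We include the usual dévissage because we need it for algebraic spaces.

**Proposition A.1.** *Let $Z$ be a proper algebraic space over a complete noetherian local ring, and $\mathcal G$ a $\mathbb G_m$-gerbe on $Z$. Then $\mathcal G(Z)\to\varprojlim\mathcal G(Z_k)$ is an equivalence.*

*Proof.* Sections of $\mathcal G$ correspond to invertible twisted sheaves. By properness, invertibility can be tested on the completion. So it suffices to prove the existence theorem for coherent twisted sheaves.

The $\mathcal Ext$ sheaves between two such sheaves are ordinary coherent sheaves. By the theorem on formal functions, completion therefore induces isomorphisms on $\operatorname{Hom}$ and $\operatorname{Ext}^1$. Hence it is fully faithful, and the algebraisable formal sheaves are stable under kernels, cokernels and extensions. By noetherian induction, we may assume that $Z$ is integral and that the result holds on all smaller closed subspaces.

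There is a proper generically finite surjection $h:Z'\to Z$ on which $\mathcal G$ is trivial. To construct it, first split $\mathcal G$ over a finite extension of the function field. Extend the resulting twisted sheaf of rank one to a coherent twisted sheaf on a proper model. Then blow up its first Fitting ideal and divide by torsion, which makes it invertible.

Let $h_2:Z'\times_ZZ'\to Z$ be the projection, and $\mathfrak F$ a formal coherent twisted sheaf. By the ordinary existence theorem,
$$\mathfrak F'=\ker\bigl(h_*h^*\mathfrak F\rightrightarrows h_{2*}h_2^*\mathfrak F\bigr)$$
is algebraisable. Let $\mathcal I\ne0$ define a closed subspace outside which $h$ is finite and flat. By flat descent over completed affine charts, the kernel and cokernel of $\mathfrak F\to\mathfrak F'$ are killed by a power of $\mathcal I$. They are algebraisable by induction, and hence so is $\mathfrak F$. ∎

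## References

[An] S. Anantharaman, *Schémas en groupes, espaces homogènes et espaces algébriques sur une base de dimension 1*, Mém. Soc. Math. France 33 (1973).

[Ar] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).

[BP] F. Binda and M. Porta, *GAGA problems for the Brauer group via derived geometry*, preprint (2021).

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique* III, IV, Publ. Math. IHÉS (1961–1967).

[FC] G. Faltings and C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.

[HR] J. Hall and D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019).

[Ka] K. Kato, *Toric singularities*, Amer. J. Math. 116 (1994).

[KKN2] T. Kajiwara, K. Kato and C. Nakayama, *Logarithmic abelian varieties*, Nagoya Math. J. 189 (2008), 63–138.

[KKN4] T. Kajiwara, K. Kato and C. Nakayama, *Logarithmic abelian varieties, Part IV: Proper models*, Yokohama Math. J. 61 (2015).

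[KKN5] T. Kajiwara, K. Kato and C. Nakayama, *Logarithmic abelian varieties, Part V: Projective models*, Yokohama Math. J. 64 (2018).

[KKN6] T. Kajiwara, K. Kato and C. Nakayama, *Logarithmic abelian varieties, Part VI: Local moduli and GAGF*, Yokohama Math. J. 65 (2019); arXiv:1904.06014.

[KKN22] T. Kajiwara, K. Kato and C. Nakayama, *Moduli of logarithmic abelian varieties with PEL structure*, arXiv:2205.10985.

[KKN26] T. Kajiwara, K. Kato and C. Nakayama, *Duals of log abelian varieties*, arXiv:2607.10078.

[Ko] J. Kollár, *Quotients by finite equivalence relations*, in Current developments in algebraic geometry, MSRI Publ. 59 (2012).

[Ra] M. Raynaud, *Faisceaux amples sur les schémas en groupes et les espaces homogènes*, Lecture Notes in Math. 119, Springer, 1970.

[ZZ] X. Zhang and H. Zhao, *Honda–Tate theory for log abelian varieties over finite fields*, arXiv:2404.16639.

[Zh] H. Zhao, *Log abelian varieties over a log point*, Doc. Math. 22 (2017); arXiv:1509.05920.
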